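# Quasi-orthogonal decompositions of matrix algebras exist for every order

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $m\ge2$ and all sufficiently large $k$, the algebra $M_m^{\otimes k}$ has a quasi-orthogonal decomposition into copies of $M_m$, and another into copies of $\mathbb C^m$. Thus complete systems of complementary $m$-level subsystems, and of mutually unbiased $m$-outcome projective measurements, exist whether or not $m$ is a prime power. For qubits we find the exact answer: $M_2^{\otimes k}$ decomposes into copies of $M_2$ if and only if $k\ne2$. This disproves a conjecture of Ohno, Petz and Szántó.

## 1. Introduction

Write $M_n=M_n(\mathbb C)$, and let $D_n$ be its diagonal subalgebra. For a unital $*$-subalgebra $\mathcal A$, let $\mathcal A^0$ be its traceless part. Subalgebras $\mathcal A_i$ form a *quasi-orthogonal decomposition* of $M_n$ if $M_n^0=\bigoplus_i\mathcal A_i^0$, orthogonally for the Hilbert–Schmidt product.

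Throughout, $\mathcal B$ is $M_m$ or $D_m$, and $g=\dim\mathcal B$. A *copy* of $\mathcal B$ is a unitary conjugate of $\mathcal B\otimes1$. A decomposition into copies of $\mathcal B$ has $(n^2-1)/(g-1)$ members, which is an integer when $n=m^k$.

Weiner [We] asked when the trivial necessary conditions for a decomposition are sufficient. He proved obstructions, and pointed to a wide gap between them and the constructions, which use finite fields. The best previous results on the present problem are as follows.

* For $m$ an odd prime power, $M_{m^k}$ decomposes into copies of $M_m$ for every $k$ (Ohno [O]).
* $M_4$ does not decompose into copies of $M_2$ (Petz and Kahn [PK]). Ohno, Petz and Szántó [OPS] found $(4^k-1)/3-1$ quasi-orthogonal copies of $M_2$ in $M_{2^k}$, one short of a decomposition, and conjectured that this is optimal. The case $k\ge3$ is listed as open in [We].
* Decompositions into copies of $D_m$ are maximal affine quantum designs in the sense of Zauner [Z]. They exist in $M_{m^k}$ when $m$ is a prime power [WF, Z]. For $m=2$ see also [BH, KN].
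* Decompositions of $M_m$ itself into copies of $D_m$ are complete sets of mutually unbiased bases. Recent computer-assisted work excludes them for $m=6$ [OA, CT].

To my knowledge, no decomposition into copies of $D_m$, and no nontrivial one into copies of $M_m$, was known in any dimension for any $m$ that is not a prime power. In the classical analogue, affine resolvable designs, all known examples have prime-power $m$.

**Theorem A.** *For every $m\ge2$ there is $k_0$ such that, for all $k\ge k_0$ and both choices of $\mathcal B$, the algebra $M_{m^k}$ has a quasi-orthogonal decomposition into copies of $\mathcal B$.*

*If $m$ is not a prime power, the same holds for $M_n$ whenever $n$ has the same prime divisors as $m$, is divisible by $m^{k_0}$, and satisfies the necessary condition $g-1\mid n^2-1$.*

**Theorem B.** *$M_{2^k}$ has a quasi-orthogonal decomposition into copies of $M_2$ if and only if $k\ne2$.*

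We do not estimate $k_0$, and we claim nothing new about mutually unbiased bases.

When $m$ is not a prime power, the proof runs as follows. We cut a matrix algebra into subspaces that look like regular graphs, each in its own basis (§5, §8). Disjoint unions of $g$-cliques can be decomposed using complex Hadamard matrices (§6). Each graph is then absorbed into such unions, at the price of further tensor factors (§7). This follows the absorption strategy of design theory [K] and adapts two constructions of Wilson [W1, W2].

The external inputs are [O], [PK], Weil's character sum bound, the Ray-Chaudhuri–Wilson theorem, and two tabulated facts about $\mathrm{PSL}_3(4)$.

## 2. Notation and the qubit theorem

Sums of subspaces are always orthogonal, and conjugates are unitary conjugates. We identify $X$ with $X\otimes1$ and reorder tensor factors freely. A subspace is *decomposable* if it is a sum of traceless parts of copies of $\mathcal B$. Put $O_n=M_n\ominus D_n$. For an abelian group $V$, put $V^\times=V\setminus\{0\}$.

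For matrix algebras $\mathcal M_i$ we have
$$(\mathcal M_1\otimes\cdots\otimes\mathcal M_s)^0=\bigoplus_i\mathcal M_i^0\otimes\mathcal M_{i+1}\otimes\cdots\otimes\mathcal M_s,\tag{1}$$
$$(\mathcal M_1\otimes\mathcal M_2\otimes\mathcal M_3)^0=(\mathcal M_1^0\otimes\mathcal M_2^0\otimes\mathcal M_3^0)\oplus\bigoplus_{i\bmod3}\mathcal M_i^0\otimes\mathcal M_{i+1}.\tag{2}$$

Let $n=\prod p^{e_p}$. Tensor products of generalized Pauli matrices of prime size form an orthogonal basis of unitaries $w_v$ of $M_n$, indexed by $P_n=\prod_p\mathbb F_p^{2e_p}$. Here $w_uw_v$ is proportional to $w_{u+v}$, and commutation is governed by a symplectic form $\omega$ on each component. A *frame* is a conjugate of this basis. Given a frame and $S\subset P_n$, write $\langle S\rangle=\operatorname{span}\{w_v:v\in S\}$.

We use Witt's extension theorem and these standard facts.

* Isometries of $P_n$ are implemented by unitaries, up to phases.
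* A nondegenerate subgroup of order $N^2$ spans a copy of $M_N$. An isotropic subgroup of order $N$ spans a copy of $D_N$.
* For a prime power $q$, we may regard $P_{q^d}$ as a symplectic space over $\mathbb F_q$. Its $\mathbb F_q$-lines are isotropic.

A nondegenerate plane is called *hyperbolic*. The next lemma is essentially the induction step of [OPS, O].

**Lemma 2.1.** *If $m$ is a prime power, $\mathcal B=M_m$ and $k\ge2$, then $\mathcal B^0\otimes M_{m^k}$ and $\mathcal B^0\otimes M_{m^k}^0$ are decomposable.*

*Proof.* Put $Q=m^k$, write $P_Q=\mathbb F_Q^2$, and fix an additive injection $\iota:P_m\to\mathbb F_Q$. For $y\in P_Q$, the subgroup $W_y=\{(x,\iota(x)y):x\in P_m\}$ is nondegenerate, because $\mathbb F_Qy$ is isotropic. The sets $W_y^\times$ partition $P_m^\times\times P_Q$. Those with $y\ne0$ partition $P_m^\times\times P_Q^\times$. ∎

In Pauli notation, $P_4^\times$ is partitioned by
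$$\{XI,YX,ZX\},\ \{YI,XY,ZY\},\ \{IX,YY,YZ\},\ \{IY,XX,XZ\},\ \{ZI,IZ,ZZ\}.$$
Together with the proof of Lemma 2.1, this gives:

$(*)$ *$P_8^\times$ is the disjoint union of 20 punctured hyperbolic planes and one punctured isotropic plane.*

**Proof of Theorem B.** The case $k=1$ is trivial, and $k=2$ is [PK]. By (1) and Lemma 2.1 it remains to decompose $M_8$. We use two facts about $G=\mathrm{PSL}_3(4)$.

* $G$ acts on $M_8$ by $*$-automorphisms, irreducibly on $M_8^0$. This is the unitary 2-group $4_1.\mathrm L_3(4)$ in [BNRT, Table I].
* $G$ has exactly two irreducible characters of degree 63 [A].

For each of the 21 points $x$ of $\mathrm{PG}(2,4)$, let $U_x$ be the group of elations with centre $x$. The stabilizer $G_x$ acts on the five lines through $x$ as $G_x/U_x\cong A_5$. For $y\ne x$, the group $U_y\cap G_x$ consists of the four elations with centre $y$ and axis $xy$. It maps onto a Klein four-subgroup of $G_x/U_x$.

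Let $\sigma$ be one of the two 3-dimensional irreducible representations of $A_5$, and form $\operatorname{Ind}_{G_x}^G\sigma=\bigoplus_xW_x$. A Klein four-group fixes no nonzero vector of $\sigma$. Hence the $U_y$-fixed space of the induced representation is exactly $W_y$. By Frobenius reciprocity, the two induced representations are irreducible and inequivalent. They have degree 63, so $M_8^0$ is one of them.

The invariant inner product is unique up to scale, so the $W_x\subset M_8^0$ are orthogonal. The space $\mathbb C1\oplus W_x$ is the fixed-point algebra of $U_x$. It is 4-dimensional and $A_5$ acts on it nontrivially. Since $\operatorname{Aut}(\mathbb C^4)=S_4$, it is isomorphic to $M_2$. ∎

## 3. Lifting lemmas

A linear form on $\mathbb F_q^d$ also defines a map $V^d\to V$, for every $\mathbb F_q$-space $V$. Part (a) below adapts [W2], and part (b) adapts [W1].

**Lemma 3.1.** *Let $\alpha_1,\dots,\alpha_s$ be pairwise non-proportional nonzero linear forms on $\mathbb F_q^d$.*

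*(a) Let $V=\mathbb F_q^D$ with $D$ large. For any independent functionals $\ell_1,\dots,\ell_s$ on $V$ and any $c_i\in\mathbb F_q$, there is $\Phi\subset V^d$ that each $\alpha_i$ maps bijectively onto $\{v:\ell_i(v)=c_i\}$.*

*(b) Fix $\lambda$. Let $Q$ be a large power of $q$, and let $H\le\mathbb F_Q^\times$ have index $\lambda$. For any $c_i\in\mathbb F_Q^\times$, there is $\Phi\subset\mathbb F_Q^d$ that each $\alpha_i$ maps bijectively onto $c_iH$.*

*Proof.* (a) The rational functions $1/\alpha_i$ are linearly independent, since their poles are distinct. They have only finitely many $\mathbb F_q$-combinations. So for large $Q=q^D$ there is $\xi\in\mathbb F_Q^d$ such that the numbers $1/\alpha_i(\xi)$ are defined and independent over $\mathbb F_q$.

We can therefore identify $V$ with $\mathbb F_Q$ so that $\ell_i(v)=\operatorname{Tr}(v/\alpha_i(\xi))$, with the trace taken to $\mathbb F_q$. The functionals $\ell_i\alpha_i$ on $V^d$ are independent, so some $\phi_0$ has $\ell_i\alpha_i(\phi_0)=c_i$ for all $i$. Take $\Phi=\{\phi_0+y\xi:\operatorname{Tr}y=0\}$.

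(b) For large $Q$, choose $\xi,\eta\in\mathbb F_Q^d$ such that the polynomials $\alpha_i(t\xi+\eta)$ in $t$ have degree one and distinct roots. For multiplicative characters $\chi_i$, not all trivial, Weil's bound gives $|\sum_t\prod_i\chi_i(\alpha_i(t\xi+\eta))|\le s\sqrt Q$. Hence $Q/\lambda^s+O(\sqrt Q)$ values of $t$ satisfy $\alpha_i(t\xi+\eta)\in c_iH$ for all $i$. For one such $t$, take $\Phi=H\cdot(t\xi+\eta)$. ∎

A *$q$-strip* is a set $H\setminus L$, where $H$ is a hyperbolic $\mathbb F_q$-plane and $L\subset H$ is a line through $0$. It spans a conjugate of $O_q$.

**Lemma 3.2.** *For each prime power $q$ there is a power $s(q)$ of $q$ such that $P_q^\times\times P_{s(q)}$ is a disjoint union of $q$-strips.*

*Proof.* Write $P_{q^D}=H_1\times\cdots\times H_D$ with hyperbolic planes $H_i$. Choose lines $L_i\subset H_i$ and put $W=\prod L_i$.

The set $P_q^\times\times(P_{q^D}\setminus W)$ is a disjoint union of sets $(H_i\setminus L_i)\times S_i$, where $S_i\subset H_i^\perp$ is invariant under $\mathbb F_q^\times$. Let $\ell$ be a functional on $H_i$ with kernel $L_i$. The strips $\{u+\ell(u)y:u\in H_i\setminus L_i\}$, for $y\in S_i$, partition such a set.

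It remains to partition $P_q^\times\times W$. Let $x_0,\dots,x_q$ represent the lines of $P_q$, and let $\ell_0,\dots,\ell_q$ be independent functionals on $W$. For each $i$, enumerate $\mathbb F_q=\{c_{ij}:j\ne i\}$. For large $D$, Lemma 3.1(a) gives sets $\Phi_j$ of linear maps $\phi:P_q\to W$ such that $\phi(x_i)$ runs once through $\{\ell_i=c_{ij}\}$ for each $i\ne j$. The sets $\{(x,\phi x):x\notin\mathbb F_qx_j\}$, for $\phi\in\Phi_j$, give the partition. They are strips because $W$ is isotropic. ∎

The next lemma lets us combine different frames. Let $n$ be a power of a prime $p$, and let $T\subset M_n^0$ be a subspace. A *cell* is a subspace $\langle\{v,-v\}\rangle\subset T$ in some frame. A *sheet* is an orthogonal decomposition of $T$ into cells.

We compute in the free abelian group on cells, where cells from different frames are equal if they are equal as subspaces. A set $Y\subset P_n$ of pairwise non-proportional vectors, with a specified frame, stands for the formal sum of its cells.

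**Lemma 3.3.** *Suppose $Y_1+\cdots+Y_s$ is a formal sum of $\lambda$ sheets, with $p\nmid\lambda$. Then for arbitrarily large powers $Q$ of $n$, the space $T\otimes M_Q^0$ is a sum of spaces $\langle\tilde Y\cup-\tilde Y\rangle$. Here $\tilde Y=\{(v,\phi v):v\in Y_i\}$ for some $i$, in the frame of $Y_i$, and $\phi:P_n\to P_Q$ is linear with isotropic image.*

*Proof.* Take $Q\equiv1\pmod\lambda$, and $Q\equiv1\pmod{2\lambda}$ if $p$ is odd. The subgroup $H\le\mathbb F_Q^\times$ of index $\lambda$ then contains $-1$. Assign its cosets to the $\lambda$ sheets. Matching the cells of the $Y_i$ with those of the sheets gives each $v\in Y_i$ a coset $c_{i,v}H$. For each line $L\cong\mathbb F_Q$ of $P_Q$,
$$T\otimes\langle L^\times\rangle=\bigoplus_i\bigoplus_{v\in Y_i}\langle\{v,-v\}\rangle\otimes\langle c_{i,v}H\rangle .$$
For each $i$, apply Lemma 3.1(b) to the forms $\phi\mapsto\phi v$, $v\in Y_i$. Finally, sum over $L$. ∎

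## 4. Theorem A for prime powers

For $\mathcal B=D_m$, use the $\mathbb F_m$-lines of $P_{m^k}$. For $\mathcal B=M_m$ with $m$ odd, use [O]. So let $\mathcal B=M_m$ with $m=2^b$.

Take a large power $n$ of $m$, and let $T=M_n^0$. In this section a *plate* is a set $W^\times$, in any frame, with $W\le P_n$ nondegenerate of dimension $2b$.

**Step 1.** *Modulo plates and differences of sheets, $W^\times\equiv0$ for every subspace $W$ of dimension $2b$, in every frame.*

We induct on the dimension of the radical of $W$, which is even. If it is positive, write $W=W_1\oplus C$ with $C$ a plane in the radical. Choose a nondegenerate 6-dimensional space $Z\supset C$ orthogonal to $W_1$. Then $\langle Z\rangle\cong M_8$.

Split $\langle W_1\rangle\otimes\langle Z^\times\rangle$ into cells in two ways: by $(*)$, with $C$ as the isotropic plane, and by the 21 algebras of Theorem B. Each of those algebras is spanned by a hyperbolic plane after conjugating the frame by a unitary of $\langle Z\rangle$. Complete both splittings to sheets using the same remaining cells.

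A plane $H$ contributes $(W_1\oplus H)^\times-W_1^\times$. Each splitting has 21 planes, so the terms $W_1^\times$ cancel in the difference. By induction $(W_1\oplus H)^\times\equiv0$ for hyperbolic $H$. Hence $W^\times\equiv0$.

**Step 2.** *Some positive multiple of each cell is an integer combination of plates.*

Fix a frame. Let $\alpha,\beta,\gamma$ count its plates through, respectively, one nonzero vector, two non-orthogonal vectors, and two distinct orthogonal nonzero vectors. Double counting gives $\beta,\gamma=O(\alpha/n^2)$. The Gram matrix of the vector–plate incidence matrix is
$$(\alpha-\gamma)I+\tfrac{\gamma+\beta}2J+\tfrac{\gamma-\beta}2\big[(-1)^{\omega(u,v)}\big]_{u,v\ne0},$$
where $J$ is the all-ones matrix. The last matrix has norm at most $n$. So the Gram matrix is positive definite for large $n$, which proves Step 2.

**Conclusion.** The $\mathbb F_g$-lines of any $\mathbb F_g$-structure on $P_n$ partition $P_n^\times$. By Step 1, some integer combination of sheets with coefficient sum 1 is an integer combination of plates.

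By Step 2, we can add even multiples of sheets to make the sheet coefficients nonnegative. The sum of all plates of a frame is a multiple of that frame's sheet. Adding even multiples of these relations makes the plate coefficients nonnegative too. Thus a sum of plates equals a sum of an odd number of sheets.

By Lemma 3.3, $M_n^0\otimes M_Q^0$ is decomposable for some power $Q$ of $n$. Apply (2) to $M_n\otimes M_Q\otimes M_{m^2}$. Every term is decomposable by (1) and Lemma 2.1. The same two facts pass from $M_{m^k}$ to $M_{m^{k+1}}$. ∎

## 5. Cutting into graphs

An *$N$-module* is a space $\langle S\rangle$, in some frame, where $S=-S$ is a union of cosets of an isotropic subgroup $C$ of order $N$. A coset contained in $C^\perp$ is a *loop*. An *$N$-graph* is an $N$-module without loops.

The tensor product of an $N$-graph and an $N'$-module is an $NN'$-graph. The algebra $M_s$ is an $N$-module for every $N\mid s$.

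To explain the name, write $M_n=M_N\otimes M_r$ with $\langle C\rangle=D_N$, and let $E_{xy}$ be the matrix units of $M_N$. A coset of $C$ has the same span as the $N$ matrices $E_{x,\pi(x)}\otimes w_v$, for some permutation $\pi$ and some $v\in P_r$. Unless the coset is a loop, $\pi$ has no fixed points. So an $N$-graph is spanned by the edges of a regular loopless multigraph on $N$ vertices, with labels in $P_r$.

**Lemma 5.1.** *Suppose every prime divisor of $r$ divides $N$, and $N\prod_{p\mid N}s(p)$ divides $s$. Then $M_r^0\otimes M_s$ is a sum of $N$-graphs in the standard frame.*

*Proof.* By (1) and Lemma 3.2, it is a sum of spaces $X\otimes M_{s'}$, where $N\mid s'$ and $X$ is spanned by a $p$-strip for some $p\mid N$. Here $X$ is a $p$-graph and $M_{s'}$ is an $(N/p)$-module. ∎

**Lemma 5.2.** *Let $n$ and $N>1$ be powers of $p$, and let $X\subset M_n^0$ be an $N$-module. Then $X\otimes M_p^0$ is a sum of $N$-graphs.*

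*Proof.* It suffices to treat a loop $y+C$ together with its negative. Identify $P_p$ with $\mathbb F_{p^2}$, pick $\theta\in\mathbb F_{p^2}\setminus\mathbb F_p$, and pick a nonzero functional $\ell$ on $C$. The sets
$$Y_v=\{(y+c,\ v+\ell(c)\theta v):c\in C\},\qquad v\ne0,$$
partition $(y+C)\times P_p^\times$. Each is a coset of an isotropic subgroup of order $N$. None is a loop, since $\omega(v,\theta v)\ne0$.

For $p=2$ we are done. For odd $p$, the coset $-(y+C)$ is different from $y+C$, because $X$ is traceless. We use the sets $-Y_v$ for it. ∎

**Lemma 5.3.** *For every prime $p$ there are arbitrarily large powers $s,Q$ of $p$ such that $M_p\otimes M_s^0\otimes M_Q^0$ is a sum of $p^2$-modules.*

*Proof.* Let $s$ be large and put $T=M_p\otimes M_s^0$. We use only frames obtained by conjugating with unitaries of $M_s$. In each of them $T=\langle\Omega\rangle$, where $\Omega=P_p\times P_s^\times$. In this proof a *plate* is a coset of an isotropic plane that is contained in $\Omega$. By Lemma 3.3, it suffices to write a sum of $\lambda\equiv1\pmod p$ sheets as a sum of plates.

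The $\mathrm{Sp}(P_s)$-images of a plate cover the cell $\pm(\gamma,v)$ a number of times depending only on $\pm\gamma$. Each set $\{\gamma\}\times P_s^\times$ contains a plate. So every plate occurs in a sum of plates that equals a multiple of its frame's sheet. Adding such relations $p$ at a time removes negative coefficients. It therefore suffices to show that **some sheet is an integer combination of plates**.

*Case $p$ odd.* Let $G$ be a symplectic $\mathbb F_p$-space of dimension at least $4p$. Let $A$ be the quotient of the group ring $\mathbb Z[G]$ by the ideal generated by the sums over isotropic planes. We show that the sum over any plane vanishes in $A$. (Modulo $p$, this is related to the irreducibility of truncated symmetric powers [SZ].)

Put $d_v=[v]-1$, and for $v\ne0$ put $\sigma_v=\sum_{t\in\mathbb F_p}[tv]$. Summing over the lines of an isotropic plane $C$ gives $\sum\sigma_v=p$ in $A$. Given $u\ne0$, choose $C\perp u$ with $u\notin C$ and multiply by $\sigma_u$. This gives $p\sigma_u=0$, and hence also $p^2=0$.

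Since $\sigma_v\equiv d_v^{p-1}\pmod p$, it follows that
$$\sigma_u\sigma_v=d_u^{p-1}d_v^{p-1}\quad\text{in }A .$$
This vanishes if $u\perp v$; for dependent $u,v$ use $\sigma_u^2=p\sigma_u$. The image $I$ of the augmentation ideal is nilpotent, because $p^2=0$.

Consider the symmetric multilinear map
$$F(v_1,\dots,v_{2p-2})=\prod_i d_{v_i}\in I^{2p-2}/I^{2p-1},$$
whose values generate the target. Polarizing $d_u^{p-1}d_v^{p-1}=0$ inside an isotropic subspace shows that $F$ vanishes on pairwise orthogonal tuples.

We show $F=0$ by induction on the number of non-orthogonal pairs. Consider a tuple $(u,v,\mathbf z)$ with $\omega(u,v)\ne0$. If $u$ and $v$ are orthogonal to all of $\mathbf z$, use
$$2F(u,v,\mathbf z)=F(u+v,u+v,\mathbf z)-F(u,u,\mathbf z)-F(v,v,\mathbf z).$$
Otherwise, choose $a,b$ orthogonal to the whole tuple with $\omega(a,b)=-\omega(u,v)$, and use
$$F(u,v,\mathbf z)=F(u+a,v+b,\mathbf z)-F(u,b,\mathbf z)-F(a,v,\mathbf z)-F(a,b,\mathbf z).$$
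In both cases every tuple on the right has fewer non-orthogonal pairs. Thus $I^{2p-2}=I^{2p-1}$, so $I^{2p-2}=0$, and every $\sigma_u\sigma_v$ vanishes.

Given $v\in P_s^\times$, take $G=P_p\times P'$, where $P'\le P_s$ is large, nondegenerate and does not contain $v$. Translating by $v$ writes $P_p\times\{v\}$ as an integer combination of plates. Summing over $v$ modulo sign gives the standard sheet.

*Case $p=2$.* We work modulo plates, first in a fixed frame. For $z\ne0$, a *$z$-pair* is a set $\{e,e+z\}\subset\Omega$, and its *parity* is $\omega(e,z)$. Two distinct $z$-pairs of equal parity form a plate, and there are at least three of each parity. So all $z$-pairs of one parity are congruent, and their class has order at most 2.

Let $h_z$ be the class of the sum of two $z$-pairs of different parity. If $\omega(z,z')=1$, a coset of the plane spanned by $z,z'$ shows that $h_z=h_{z'}$. Any two nonzero vectors have a common non-orthogonal vector, so $h_z=h$ is independent of $z$.

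Two punctured hyperbolic planes in $P_s$ that share a vector are congruent. Hence all of them have the same class $c$. A punctured isotropic plane in $P_s$ has class $c+h$.

Now use the standard frame, and write $M_s=M_8\otimes M_{s/8}$. The standard sheet consists of an odd number of cosets of $P_2$, so it has class $h$. By $(*)$, its cells in $M_8^0$ have total class $21c+h$.

Replace these cells by cells of the 21 algebras of Theorem B. Each algebra is spanned by a hyperbolic plane in a frame that agrees with the standard one on $M_{s/8}$. In that frame it is congruent to a punctured hyperbolic plane of $P_{s/8}$, so it has class $c$. The new sheet has class $h-(21c+h)+21c=0$. ∎

**Proposition 5.4.** *Let $\mathcal A$ be a tensor product of algebras $D_p$ and $M_p$, with $p$ prime, and let $N=\dim\mathcal A$. If $s$ has the same prime divisors as $N$, each to a sufficiently high power, then $\mathcal A\otimes M_s^0$ is a sum of $N$-graphs. In particular this applies to $\mathcal A=\mathcal B$.*

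*Proof.* It suffices to find one such $s$ that satisfies the hypothesis of Lemma 5.1, because $M_{sr}^0=M_s^0\oplus(M_r^0\otimes M_s)$.

For $\mathcal A=D_p$ or $M_p$, apply (2) to three large algebras $\mathcal M_i$ of $p$-power size. Lemma 5.1 handles the terms $\mathcal A\otimes\mathcal M_i^0\otimes\mathcal M_{i+1}$. For suitable sizes, $\mathcal A\otimes\mathcal M_1^0\otimes\mathcal M_2^0$ is a sum of $N$-modules. This is trivial for $D_p$, and is Lemma 5.3 for $M_p$. By (1) and Lemma 5.2, its tensor product with $\mathcal M_3^0$ is a sum of $N$-graphs.

For $\mathcal A=\mathcal A_1\otimes\mathcal A_2$, take large $\mathcal M_i$ that work for $\mathcal A_i$. Let $\mathcal M_3$ be a further copy of $\mathcal M_1\otimes\mathcal M_2$. Expand by (2), and expand $\mathcal M_3^0$ by (1). For some ordering $(i,j)$ of $(1,2)$, each term contains a copy of $\mathcal M_i^0$ and a copy of $\mathcal M_j$ or $\mathcal M_j^0$. Combine the first with $\mathcal A_i$ to get graphs, and the second with $\mathcal A_j$ to get modules. The other factors are 1-modules. ∎

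## 6. Clique spaces

**Lemma 6.1 (gauge transformations).** *Let $X=\bigoplus_{x\ne x'}E_{xx'}\otimes X_{xx'}\subset O_g\otimes M_r$. Let $V=\prod V_i\le P_n$, where $V_i$ is a vector space over a field $F_i$ with $|F_i|\ge g$. There are mutually orthogonal conjugates $X^{(y)}$ of $X$, for $y\in V$, such that:*

*(a) $X\otimes\langle S\rangle=\bigoplus_{y\in S}X^{(y)}$ whenever $S\subset V$ is invariant under $\prod F_i^\times$;*

*(b) for an $F_i$-line $L\le V_i$, each space $\bigoplus_{y\in y_0+L}X^{(y)}$ is conjugate to $X\otimes\langle L\rangle$.*

*Proof.* Choose $\lambda_1,\dots,\lambda_g\in\prod F_i$ that are distinct in every coordinate. Conjugating $X$ by $\sum_xE_{xx}\otimes1\otimes w_{\lambda_xy}$ gives
$$X^{(y)}=\bigoplus_{x\ne x'} E_{xx'}\otimes X_{xx'}\otimes w_{(\lambda_x-\lambda_{x'})y}.$$
All claims follow because $\lambda_x-\lambda_{x'}$ is invertible. ∎

**Proposition 6.2.** *For each prime $p$, the space $O_g\otimes D_t$ is decomposable for all large powers $t$ of $p$.*

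*Proof.* By Lemma 6.1(a), one power $t$ suffices. Write $\mathcal B=\langle\Gamma\rangle$ with $\Gamma\le P_m$. The left regular representation is a copy of $\mathcal B$ in $M_g$. In it, $w_h$ is translation by $h$ on $\Gamma$, with phases.

Conjugate this copy by diagonal unitaries $f_1,\dots,f_{gt}$ of $M_g\otimes M_t$. The resulting traceless parts lie in $O_g\otimes D_t$, and different $h$ have disjoint supports. By dimension, it suffices that for every $h\ne0$ the square matrix
$$\big[f_j(x+h,i)\overline{f_j(x,i)}\big]_{j,\,(x,i)}\tag{3}$$
has orthogonal columns. Write $\Delta_h\theta(x)=\theta(x+h)-\theta(x)$.

*Step 1: phases.* A *parity class* is the set of even residues, or the set of odd residues, in $\mathbb Z_{2g}$. We find a multiset $\Theta$ of functions $\Gamma\to\mathbb Z_{2g}$, of $p$-power size, such that for each $h\ne0$ the multiset of all values $\Delta_h\theta(x)$ splits into parity classes.

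Let $J$ be the set of positive numbers among $g-1,g-3,\dots$, and let $\delta$ be the indicator function of $0\in\Gamma$. The values of $\Delta_h(j\delta)$ are $j$, $-j$ and $g-2$ zeros. So the signed multiset
$$\Theta_0=\sum_{j\in J}[j\delta]-(|J|-1)[0]$$
has size 1 and yields exactly the parity class of $g-1$.

The set $\Theta_1$ of all $M=(2g)^g$ functions yields each parity class $M/2$ times. Write a large power of $p$ as $r+cM$ with $0\le r<M$. Then $\Theta=r\Theta_0+c\Theta_1$ has nonnegative multiplicities. If $p$ is odd and $g$ is even, the odd class occurs an odd number of times and the even class an even number of times.

*Step 2: separating parallel edges.* We find a finite abelian group $\tilde A$, a $p$-subgroup $A$, cosets $A_h$ of $A$, and a set $\Psi$ of functions $\Gamma\to\tilde A$ of $p$-power size, such that for $h\ne0$:

1. for each $x$, the value $\Delta_h\psi(x)$ is uniformly distributed on $A_h$ as $\psi$ ranges over $\Psi$;
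2. $\Delta_h\psi(x)\ne\Delta_h\psi(x')$ whenever $\{x,x+h\}\ne\{x',x'+h\}$;
3. if $p=2$ and $2h=0$, then $2u\ne0$ for all $u\in A_h$.

We take a direct product with one coordinate for each instance of conditions 2 and 3.

For an instance of condition 2, put $\beta(\psi)=\Delta_h\psi(x)-\Delta_h\psi(x')$. Use all $\psi:\Gamma\to\mathbb Z_{p^2}$ with $\beta(\psi)\in\{1,\dots,p\}$, and take $\mathbb Z_{p^2}$ as the subgroup. An edge difference that is independent of $\beta$ modulo $p$ is uniformly distributed. The only other case is $p=2$ and $\pm\beta=\psi(x_1)-2\psi(x_2)+\psi(x_3)$, with edge $x_1x_3$. There
$$\psi(x_1)-\psi(x_3)=\pm\beta+2(\psi(x_2)-\psi(x_3))$$
is again uniform on $\mathbb Z_4$.

For an instance of condition 3, choose a homomorphism $\rho:\Gamma\to2\mathbb Z_{2g}$ with $\rho(h)\ne0$. Use all $\psi:\Gamma\to\mathbb Z_{2g}$ with $2\psi=\rho$, and take $\{0,g\}$ as the subgroup.

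*Step 3: colouring.* Put $q=|\Theta||\Psi|/|A|$, a power of $p$. An *arc* is a pair $(\theta,\psi)\in\Theta\times\Psi$ together with a directed edge $(x,x+h)$. Its *type* is $(h,\Delta_h\psi(x))$ and its *phase* is $\Delta_h\theta(x)$. Reversing an arc negates both. The phases of the arcs of each type form $q$ parity classes.

We colour the arcs by $\mathbb F_q$ so that reversal negates colours, and so that the phases of the arcs of any given type and colour form one parity class. For two distinct opposite types, colour one and use reversal for the other.

A self-opposite type occurs only if $p$ is odd and $g$ is even. In that case give colour $0$ to $g/2$ arcs with phases $1,3,\dots,g-1$, and to their reverses. By Step 1, each phase occurs an even number of times among the remaining arcs. So we can pick one arc from each remaining reverse pair in a way that picks exactly half of the arcs of each phase. Split the picked arcs into $(q-1)/2$ parity classes, colour these by representatives of $\mathbb F_q^\times/\pm1$, and extend by reversal.

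*Step 4: lifting.* Let $V=\mathbb F_q^D$ with $D$ large. Give each pair $\pm\tau$ of types its own coordinate functional $\ell_\tau=\ell_{-\tau}$. By condition 2, for fixed $(\theta,\psi)$, distinct undirected edges have distinct functionals.

Lemma 3.1(a) gives a set $\Phi_{\theta,\psi}$ of functions $\phi:\Gamma\to V$ with the following property. On an arc of type $\tau$ and colour $c$, the value $\Delta_h\phi(x)$ runs once through $\{\ell_\tau=c\}$.

Let $i$ range over all triples $(\theta,\psi,\phi)$ with $\phi\in\Phi_{\theta,\psi}$. There are $t=|A||V|$ of them. Define $gt$ diagonal unitaries by
$$f_{j,\chi,\chi'}(x,i)=\zeta^{j\theta(x)}\chi(\psi(x))\chi'(\phi(x)).$$
Here $\zeta$ is a primitive $2g$-th root of unity and $0\le j<g$. The index $\chi$ runs over the characters of $A$, each extended once to $\tilde A$, and $\chi'$ runs over the characters of $V$.

Two columns of (3) with different values of $(\Delta_h\psi(x),\Delta_h\phi(x))$ are orthogonal, by summing over $\chi$ and $\chi'$. The columns sharing one value correspond to the $g$ arcs of one type and colour. Their phases differ by nonzero even residues, so the sum over $j$ vanishes. ∎

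**From now on $m$ is not a prime power.** Call an integer *smooth* if all its prime divisors divide $m$. Smooth integers are coprime to $g-1$.

Ray-Chaudhuri and Wilson [RW] proved that for all large $N\equiv g\pmod{g(g-1)}$, the edges of $K_N$ can be partitioned into *$K_g$-factors*, that is, spanning unions of disjoint $g$-cliques.

Fix $a$ such that, for every prime $p\mid m$, the number $q_p=p^a$ has the following properties:

* $q_p\ge g$ and $q_p\equiv1\pmod{g-1}$;
* Proposition 6.2 holds for $t=q_p$;
* [RW] applies to $N=gq_p$.

A *clique space* is a conjugate of some $O_g\otimes D_{q_p}$. A sum of clique spaces is called *tiled*. Tiled spaces are decomposable.

For $q=q_p$, a $K_g$-factor on $gq$ vertices spans a clique space. So $O_{gq}$ is tiled. Omitting one $K_g$-factor shows that $O_q\otimes M_g$ is tiled.

An *auxiliary algebra* is a tensor product of algebras $M_{q_p}$.

**Lemma 6.3.** *There is $\kappa$ such that $\mathcal N^0\otimes M_s\otimes\langle V\rangle$ is tiled for every auxiliary algebra $\mathcal N$, every smooth multiple $s$ of $m^\kappa$, and every subgroup $V\le P_n$ with $n$ smooth.*

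*Proof.* By (1), after enlarging $V$, we may assume $\mathcal N=M_q$ with $q=q_p$. Choose $\kappa$ so large that $s=s(q)\,g\,s'$, where $P_{s'}$ has Sylow subgroups of order at least $g$ at all primes dividing $m$. By Lemma 3.2, $M_q^0\otimes M_{s(q)}\otimes M_g$ is a sum of conjugates of $O_q\otimes M_g$, so it is tiled. Apply Lemma 6.1(a) to each of its clique spaces, regarding the Sylow subgroups of $P_{s'}\times V$ as fields. ∎

## 7. Absorbing a graph

An $N$-graph is *admissible* if $N=gq_p$ for some $p\mid m$ and its dimension is divisible by $g-1$.

**Proposition 7.1.** *Let $n$ be a smooth multiple of $gm^{a+\kappa}$, and let $X\subset M_n$ be an admissible graph. Then $X\oplus(M_n\otimes\mathcal N^0)$ is tiled for some auxiliary algebra $\mathcal N$.*

*Proof.* Write $M_n=M_N\otimes M_r$ as in §5, with $N=gq_p$, and put $R=P_r$. Let $K$ be the set of labelled edges $(x,y,v)$, where $x\ne y$ lie in $\{1,\dots,N\}$ and $v\in R$. We identify $(x,y,v)$ with $(y,x,-v)$, and fix an orientation of each edge. For a further group $U$, the set $K\times U$ consists of the edges labelled by $R\times U$.

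Regard $X$ as a subset of $K$. Both $X$ and $K\setminus X$ are regular, of degree divisible by $g-1$.

A *tile* is a $K_g$-factor in which each edge $xy$ has label $\phi(x)-\phi(y)$, for some function $\phi$ on the vertices. Conjugating by $\sum_xE_{xx}\otimes w_{\phi(x)}$ shows that a tile spans a clique space.

Let $U$ be a large finite field of characteristic $p$. Call a tile *generic* if it lies in $K\times U^\times$.

**Step 1.** *Every regular integer weighting of $K\times U^\times$, of degree divisible by $g-1$, is an integer combination of generic tiles.*

Work modulo generic tiles, and write $[xy,v]$ for the class of an edge. Put $S=R\times U^\times$.

Suppose $v,v+b,v+b',v+b+b'\in S$. Take a $K_g$-factor containing $xy$. Let $\phi(x)\in\{v,v+b\}$ and $\phi(y)\in\{0,-b'\}$. Give the other vertices fixed values whose $U$-components differ from each other and from those of these four values. The alternating sum of the four tiles gives
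$$[xy,v+b]-[xy,v]=[xy,v+b+b']-[xy,v+b'].$$
Thus $\delta_{xy}(b)=[xy,v+b]-[xy,v]$ is independent of $v$, and is therefore additive in $b$.

Changing only $\phi(x)$ gives $\sum_{y\in B\setminus\{x\}}\delta_{xy}=0$ for every $g$-set $B\ni x$. Since $N>g$, the map $\delta_{xy}$ is independent of $y$ and is killed by $g-1$. As $|R\times U|$ is coprime to $g-1$, it is zero. So the class $[xy]$ of an edge does not depend on its label.

Given distinct vertices $x,y,x',y'$, take a $K_g$-factor with $x,y$ in one clique, $x'$ in a second and $y'$ in a third. The alternating sum over the swaps $x\leftrightarrow x'$ and $y\leftrightarrow y'$ gives
$$[xy]-[x'y]-[xy']+[x'y']=0 .$$
Hence $c=[xy]-[1x]-[1y]$ is the same for all distinct $x,y\ne1$.

Subtracting a multiple of a tile, we may assume that the weighting has degree $0$. Its class is then $\sum_{x\ne1}\deg(x)[1x]+wc$, where $w$ is the total weight of the edges avoiding vertex $1$. All degrees are $0$, and so is $w$. This proves Step 1.

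Forgetting the $U$-labels gives the same statement for $K$ and its tiles.

**Step 2.** *Put $\widehat X=(X\times\{0\})\cup(K\times U^\times)$. For all large $\lambda$, some multiset of tiles in $\widehat X$ covers each edge of $\widehat X$ exactly $\lambda$ times.*

For each $e\in X$, choose a tile $T_e\subset K$ containing $e$. A *special lift* of $T_e$ is a tile in $K\times U$ that projects to $T_e$, and in which $e$ is the only edge with $U$-label $0$.

By Step 1, $Y=\sum_eT_e-X$ is an integer combination of tiles of $K$. The sum of all tiles of $K$ is a positive multiple of $K$. So if $U$ is large, $(|U|-1)K-Y$ is a rational combination of all tiles of $K$ with strictly positive coefficients.

Replace each tile in this combination by the average of its generic lifts. Then add, for each $e\in X$, the average of the special lifts of $T_e$. By symmetry under multiplication by $U^\times$, nonzero $U$-labels are uniformly distributed in these averages. The total is therefore exactly $\widehat X$.

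So $\widehat X$ is a strictly positive rational combination of the generic tiles and special lifts. It is also an integer combination of them: subtract one special lift for each $e$, and apply Step 1.

Let $\lambda_0$ clear the denominators of the positive combination. Write $\lambda=c\lambda_0+d$ with $0\le d<\lambda_0$. Take $c\lambda_0$ times the positive combination plus $d$ times the integer one. For large $\lambda$, all coefficients are nonnegative. This proves Step 2.

The same argument applies to $\widehat{K\setminus X}$, and we may use the same $U$.

**Step 3.** *For a suitable large elementary abelian $p$-group $V$, both $\widehat X\times V$ and $\widehat{K\setminus X}\times V^\times$ can be partitioned into tiles.*

The forms $\phi(x)-\phi(y)$ belonging to the edges of a tile are pairwise non-proportional, so Lemma 3.1 applies to them.

For the first set, use Step 2 with $\lambda$ a power of $p$, and let $V=\mathbb F_\lambda^D$. Give each edge $e$ its own coordinate functional $\ell_e$. Assign the elements of $\mathbb F_\lambda$ to the $\lambda$ occurrences of $e$. Lemma 3.1(a), applied to each tile, lifts the cover to a partition of $\widehat X\times V$.

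For the second set, use Step 2 with a multiplicity $\lambda'$ coprime to $p$. Choose $D$ so that $|V|\equiv1\pmod{\lambda'}$, and regard $V$ as a field. Assign the cosets of the subgroup of index $\lambda'$ in $V^\times$ to the occurrences of each edge. Then apply Lemma 3.1(b).

**Step 4.** Choose an auxiliary algebra $\mathcal N=M_s$ such that $P_s\cong U_1\times U_2\times V\times G$ as a group. Here $U_1,U_2\cong U$, and all nontrivial Sylow subgroups of $G$ have order at least $g$.

Use $U_1\times V$ for the first partition of Step 3, and $U_2\times V$ for the second. The two sets are disjoint. Their union is $(X\times\{0\})\cup(K\times S_1)$, where
$$S_1=(0,0,V^\times,0)\cup(U_1^\times,0,V,0)\cup(0,U_2^\times,V^\times,0).$$

Let $S_2=P_s^\times\setminus S_1$. What remains of $X\oplus(M_n\otimes\mathcal N^0)$ is
$$(O_N\otimes\langle R\times S_2\rangle)\ \oplus\ (D_N\otimes M_r\otimes\mathcal N^0).$$
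The space $O_N$ is tiled. So the first summand is tiled by Lemma 6.1(a), where we regard $U_1$, $U_2$, $V$ and the Sylow subgroups of $R$ and $G$ as fields. The second summand is tiled by Lemma 6.3. ∎

## 8. Theorem A when $m$ is not a prime power

Proposition 5.4 gives graphs on $g$ vertices, while Proposition 7.1 needs $gq_p$ vertices. We bridge the difference using two distinct primes.

**Lemma 8.1.** *Let $q,q'$ be coprime prime powers. For large $d,d'$, the set $(\mathbb F_q^d\times\mathbb F_{q'}^{d'})\setminus\{0\}$ is a disjoint union of cosets of lines of $\mathbb F_q^d$ and cosets of lines of $\mathbb F_{q'}^{d'}$.*

*Proof.* We first show the following. If $c\equiv1\pmod q$ and $d$ is large, the complement in $\mathbb F_q^d$ of $c$ independent lines through $0$ can be partitioned into affine lines.

Partition the complement of one line $L$ into parallels of $L$. Discard the parallels lying in $(c-1)/q$ planes through $L$. The uncovered set is now a union of $c$ lines through $0$.

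Let $L_1$ be one of them. Add a new coordinate axis $L'$, and cover all new points by parallels of $L_1$. In the plane $L_1+L'$, replace these by the parallels of $L'$ other than $L'$ itself. The uncovered line $L_1$ has been exchanged for $L'$. Repeating this $c$ times proves the claim. Further coordinates can be added freely.

It follows that if $c\equiv0\pmod q$, the complement of $c$ independent *punctured* lines can also be partitioned: use one more independent line as a part.

Choose positive integers $\alpha,\beta$ with $\alpha q'\equiv1$ and $\alpha+\beta\equiv0\pmod q$. In $\mathbb F_{q'}^2$, take every line through $0$ with multiplicity $\alpha$, and add one parallel class with multiplicity $\beta$. Modulo $q$, this multiset $\mathcal L$ covers the origin once and every other point zero times.

Assign independent lines $L_\ell\le\mathbb F_q^d$ to the members $\ell$ of $\mathcal L$. Use the parts $\{u\}\times\ell$ for $u\in L_\ell^\times$. In a row $\mathbb F_q^d\times\{y\}$ with $y\ne0$, the rest is the complement of $c\equiv0$ punctured lines. In the row $y=0$, it is the complement of $c\equiv1$ lines. Both can be partitioned. ∎

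**Lemma 8.2.** *Let $r$ be smooth with $g-1\mid r^2-1$. For large $k$, the space $M_r^0\otimes M_{m^k}$ is a sum of admissible graphs.*

*Proof.* Fix $N=gq_p$, and write $M_{m^k}=M_s\otimes M_N$. By Lemma 5.1, $P_r^\times\times P_s$ is a disjoint union of sets $S_i$ that span $N$-graphs, with subgroups $C_i$. Let $C\le P_N$ be isotropic of order $N$. Our space is the sum of the $N$-graphs spanned by the sets $S_i\times C$, with subgroups $C_i$, and by
$$S_*=P_r^\times\times P_s\times(P_N\setminus C),$$
with subgroup $C$.

Fix a $C_i$-coset $Y_i\subset S_i$. For a $C$-coset $Z\ne-Z$, the set $\pm(Y_i\times Z)$ is a union of non-loop cosets both of $C_i$ and of $C$. We may therefore move it from $S_*$ to the $i$-th graph. This adds $2N^2$ to the dimension of that graph.

Since $N$ has an odd prime divisor, there are at least $N/3\ge g$ pairs $\pm Z$. Also $\gcd(2N^2,g-1)=\gcd(2,g-1)$, and $|S_i|$ is even when $g$ is odd. So we can make the dimension of the $i$-th graph divisible by $g-1$, for every $i$. The total dimension is divisible by $g-1$, so the rest of $S_*$ is admissible too. ∎

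**Proof of Theorem A.** Let $r$ be smooth with $g-1\mid r^2-1$. Let $\mathcal N=M_{m^{aj}}$ with $j$ large; this is an auxiliary algebra. Put $\mathcal M=M_m\otimes\mathcal N^{\otimes3}$. By (1) and (2), $(M_r\otimes\mathcal M)^0$ is the sum of the following spaces.

1. $\mathcal B^0$.
2. $M_r^0\otimes\mathcal M$. This is a sum of admissible graphs by Lemma 8.2.
3. $(M_m\ominus\mathcal B)\otimes\mathcal N^{\otimes3}$. This is zero if $\mathcal B=M_m$. Otherwise it is $O_g\otimes\mathcal N^{\otimes3}$, an admissible graph.
4. Three spaces $\mathcal B\otimes\mathcal N^0\otimes\mathcal N$. These are tiled by Lemma 6.3.
5. $\mathcal B\otimes\mathcal N^0\otimes\mathcal N^0\otimes\mathcal N^0$.

Consider the last space. By Proposition 5.4, $\mathcal B\otimes\mathcal N^0$ is a sum of $g$-graphs $X$.

The set $P_{m^{aj}}^\times$ is a disjoint union of cosets of $\mathbb F_{q_p}$-lines $L$, for various $p\mid m$. Indeed, Lemma 8.1 partitions the nonzero points supported on two chosen Sylow subgroups. The other points are covered by cosets of one line in those subgroups.

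By Lemma 6.1, $X\otimes\mathcal N^0$ is therefore a sum of conjugates of spaces $X\otimes\langle L\rangle$. These are $gq_p$-graphs. Tensoring with the last factor $\mathcal N^0$, whose dimension is divisible by $g-1$, makes them admissible.

Thus $(M_r\otimes\mathcal M)^0$ is the sum of a decomposable space and finitely many admissible graphs. Since
$$(M_n\otimes\mathcal N')^0=M_n^0\oplus(M_n\otimes\mathcal N'^{\,0}),$$
Proposition 7.1 removes one of these graphs at the cost of an auxiliary factor $\mathcal N'$, and creates no new one. After finitely many steps we reach a decomposable $M_{n_r}^0$, where $n_r$ is $mr$ times a product of numbers $q_p$. By Lemma 6.3, multiplying $n_r$ by further numbers $q_p$ preserves decomposability.

Choose $k_0$ such that $n_r\mid m^{k_0}$ for each of the finitely many $r\mid m^a$ with $g-1\mid r^2-1$. Let $n$ be a smooth multiple of $m^{k_0}$ with $g-1\mid n^2-1$. Reducing exponents modulo $a$, write $n$ as $mr$ times a product of numbers $q_p$, with $r\mid m^a$.

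Since $m^2\equiv q_p\equiv1\pmod{g-1}$, we have $g-1\mid r^2-1$. Then $n/n_r$ is a product of numbers $q_p$, so $M_n^0$ is decomposable. Together with §4, this proves Theorem A. ∎
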